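\documentclass[aps,prd,reprint,eqsecnum,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\dx{\mathrm{d}}
\newcommand\rh{r_{\rm h}}
\newcommand\xih{\xi_{\rm h}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Dcal{\mathcal{D}}
\newcommand\Acal{\mathcal{A}}

\begin{document}

\title{Asymptotically flat black holes with hair in gravitational caloric theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has not been known whether gravitational caloric theory has asymptotically flat black holes other than Schwarzschild. Tian and Zhu excluded static spherical ones on the line $c_6=2c_4$ in the plane of the two vacuum couplings. We prove that such black holes exist off this line, for an open set of couplings and with any horizon radius. They have an analytic horizon, a nonsingular exterior, and a nonzero caloric charge. In terms of $\Delta=(2c_4-c_6)(c_6-2)$, a sufficient condition is $|c_6|>4$ and $0<\Delta\le(c_6-4)^2/16$. We also extend Schwarzschild uniqueness to the whole region $\Delta\le0$ and to an explicit part of $\Delta>0$. Together these results are sharp along the line: uniqueness survives all small changes of the couplings if and only if $-2<c_4<1$. On the line itself, we show that the known necessary conditions for a black hole with conical infinity are sufficient, whatever the size of the horizon field. Finally, for $|c_6|>4$ the hair remains of order unity as the line is approached, and the post-Newtonian parameter $\gamma$ of the black hole tends to $(c_6-4)/(c_6+4)$. All proofs are analytic.
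\end{abstract}
\maketitle

\section{Introduction}
Gravitational caloric theory (GCT) adds to the Einstein equations a vector field that enters through its symmetrized derivative~\cite{Tian}. It was proposed as a model of early dark energy, and its vacuum sector contains two free couplings, $c_4$ and $c_6$. Tian and Zhu~\cite{TianZhu} recently studied its static spherical black holes on the line $c_6=2c_4$. They proved that asymptotic flatness forces the Schwarzschild metric there, and they discovered black holes with a conical outer end. Two questions were left unanswered. The first is whether the no-hair property holds for independent $c_4$ and $c_6$. The second is which horizon data lead to a conical end. They established this behavior near one exact solution, while their weak-field solutions, which are the astrophysically interesting ones, rest on numerical integration.

Both questions concern the global behavior of a system of ordinary differential equations. In Einstein-Yang-Mills theory, hairy black holes were shown to exist by shooting from the horizon~\cite{SWY,BFM}. In Riemannian geometry, conical ends are controlled by a monotone functional due to B\"ohm~\cite{Bohm,BDGW,Wink}. We bring both ideas to GCT. The useful step is to measure all radial rates in units of the caloric field itself. Horizon trajectories then have two distinct ways of missing flat infinity, and a trajectory on the border between the two is an asymptotically flat black hole with hair. The outcome is governed by the combination
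\begin{equation}\label{eq:Delta}
  \Delta\equiv(2c_4-c_6)(c_6-2)
\end{equation}
and is summarized in Table~\ref{tab:results}.

\begin{table*}[t]
  \caption{Static spherical vacuum black holes with a radial caloric field. Here $\Delta$ is defined in Eq.~(\ref{eq:Delta}) and $\xih$ is the dimensionless caloric amplitude at the horizon.}
  \label{tab:results}
  \begin{ruledtabular}
  \begin{tabular}{lll}
  Couplings & Result & Section\\
  \hline
  $\Delta\le0$ & Flat infinity implies Schwarzschild & \ref{sec:unique}\\
  $\Delta>0$, $(|1-c_4|+\sqrt\Delta)^2\le\frac32(2-c_6-\sqrt\Delta)$ & Flat infinity implies Schwarzschild & \ref{sec:unique}\\
  $c_6>4$ or $c_6\le-4$, with $0<\Delta\le(c_6-4)^2/16$ & Asymptotically flat hair exists & \ref{sec:explicit}\\
  $2<c_6\le4$, with $\Delta>0$ sufficiently small & Asymptotically flat hair exists & \ref{sec:remaining}\\
  $c_6=2c_4$, with $c_4<0$ or $c_4>2$ & Conical infinity if and only if $c_4\xih>0$ & \ref{sec:cone}\\
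  \end{tabular}
  \end{ruledtabular}
\end{table*}

We proceed in the following order. Section~\ref{sec:theory} derives the structure equations and the horizon data for arbitrary couplings. Section~\ref{sec:unique} extends Schwarzschild uniqueness. Section~\ref{sec:horizon} follows the horizon trajectories outward, classifies the conical black holes, and constructs the asymptotically flat ones. Section~\ref{sec:charge} evaluates their caloric charge and its effect on light. Section~\ref{sec:end} collects the results and the remaining problems.

\section{Theory and radial equations}\label{sec:theory}
We work in the vacuum sector of Ref.~\cite{TianZhu} and set the speed of light to one. The field equation is
\begin{align}\label{eq:field}
  &G_{\mu\nu}+\nabla_\mu S_\nu+\nabla_\nu S_\mu+c_6S_\mu S_\nu\nonumber\\
  &\quad-g_{\mu\nu}(\nabla_\alpha S^\alpha+c_4S_\alpha S^\alpha)=0,
\end{align}
and its divergence is the equation for the caloric field $S_\mu$. With $\delta\equiv c_6/2-c_4$, the trace-reversed form is
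\begin{equation}\label{eq:ricci}
  R_{\mu\nu}+\nabla_\mu S_\nu+\nabla_\nu S_\mu+c_6S_\mu S_\nu=\delta\,S_\alpha S^\alpha g_{\mu\nu}.
\end{equation}
We do not wish to assume that the areal radius $r$ is monotonic, so we use the proper distance $\rho$:
\begin{equation}
  g=-N^2\dx t^2+\dx\rho^2+r^2\dx\Omega^2,\quad S_\mu\dx x^\mu=s\,\dx\rho.
\end{equation}
The functions $N$, $r$, and $s$ depend only on $\rho$, and a prime denotes $\dx/\dx\rho$. Let
\begin{equation}
  a=\frac{N'}{N},\quad b=\frac{r'}{r},\quad P=\frac1{r^2},\quad \Theta=a+2b-2s,
\end{equation}
and define $W$ by
\begin{equation}\label{eq:constraint}
  \Theta^2=a^2+2b^2-c_6s^2+2P-2W.
\end{equation}
We have $R^t{}_t=-a'-a(a+2b)$, $R^\theta{}_\theta=P-b'-b(a+2b)$, $G^\rho{}_\rho=2ab+b^2-P$, and $\nabla_\mu S^\nu=\mathrm{diag}(as,s',bs,bs)$. These give
\begin{subequations}\label{eq:system}
\begin{align}
  a'&=-\Theta a-\delta s^2,\\
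  b'&=-\Theta b+P-\delta s^2,\\
  s'&=-\Theta s+W-\delta s^2,\label{eq:s}\\
  P'&=-2bP,\\
  W'&=-c_6sW-\tfrac12\Delta s^3.\label{eq:W}
\end{align}
\end{subequations}
The first two lines are the temporal and angular components of Eq.~(\ref{eq:ricci}), and the third is the radial component of Eq.~(\ref{eq:field}). The last follows by differentiating Eq.~(\ref{eq:constraint}) and using
\begin{equation}\label{eq:Theta}
  \Theta'=-\Theta^2+2P-2W-\delta s^2.
\end{equation}
Conversely, along any solution of Eq.~(\ref{eq:system}), the difference $\mathcal C$ of the two sides of Eq.~(\ref{eq:constraint}) obeys $\mathcal C'=-2\Theta\mathcal C$. Solutions with $\mathcal C=0$ solve Eq.~(\ref{eq:field}).

Where $b>0$ we may also write $N^2=e^\nu$, $\dx\rho=e^{\lambda/2}\dx r$, and $s\,\dx\rho=\beta\,\dx r$. The variables of Ref.~\cite{TianZhu} are then
\begin{equation}\label{eq:x}
  (x_1,x_2,x_3)\equiv\Bigl(e^\lambda,r\frac{\dx\nu}{\dx r},r\beta\Bigr)=\Bigl(\frac P{b^2},\frac{2a}b,\frac sb\Bigr).
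\end{equation}
As in that work, an end is \textit{asymptotically flat} if these tend to $F_1=(1,0,0)$ as $r\to\infty$. It is \textit{conical} if they tend to $F_2=(1-2/c_4,0,1/c_4)$, which requires $\delta=0$. For $\delta=0$, Eq.~(\ref{eq:W}) is equivalent to Eq.~(4.8) of Ref.~\cite{TianZhu}. The cubic term is the source of the effects found below.

At a regular horizon, placed at $\rho=0$, the functions $N/\rho$, $r$, and $s/\rho$ are smooth in $\chi\equiv\rho^2$, and the first two are positive.\footnote{Section IV B of Ref.~\cite{TianZhu} shows that every smooth horizon of finite area is of this nondegenerate type. The argument uses the angular equation on the horizon, where $S_\alpha S^\alpha=0$, and so does not depend on $\delta$.} Put $a=1/\rho+\rho\hat a$, $b=\rho\hat b$, $s=\rho\hat s$, and $Y=(\hat a,\hat b,\hat s,P,W)$. Equation~(\ref{eq:system}) becomes $2\chi\,\dx Y/\dx\chi=JY+\chi\,\mathcal G(\chi,Y)$, where $\mathcal G$ is polynomial and
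\begin{equation}\nonumber
  JY=(-3\hat a-2\hat b+2\hat s,\ P-2\hat b,\ W-2\hat s,\ 0,\ 0).
\end{equation}
The matrix $J$ is diagonalizable with eigenvalues $(-3,-2,-2,0,0)$. Regular solutions have $JY(0)=0$ and satisfy
\begin{equation}\nonumber
  Y(\chi)=Y(0)+\frac\chi2\int_0^1\zeta^{-J/2}\,\mathcal G\bigl(\zeta\chi,Y(\zeta\chi)\bigr)\dx\zeta.
\end{equation}
The kernel is bounded, so the right-hand side is a contraction for small real or complex $\chi$. Each pair of horizon values $(P_{\rm h},W_{\rm h})$ therefore determines exactly one regular solution. It is analytic in $\chi$, in these values, and in the couplings, and it begins as
\begin{equation}\label{eq:horizon}
  a\approx\frac1\rho+\frac{W_{\rm h}-P_{\rm h}}3\rho,\quad b\approx\frac{P_{\rm h}}2\rho,\quad s\approx\frac{W_{\rm h}}2\rho.
\end{equation}
On this solution $\mathcal C$ is bounded at $\rho=0$. A nonzero $\mathcal C$ would diverge as $\rho^{-2}$, so the constraint holds.

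For $P_{\rm h}=\rh^{-2}>0$, the variable $\chi$ is analytic in $r$ near $\rh$. So are $e^{-\lambda}$, $e^{\nu+\lambda}>0$, and $\beta$. The metric and the caloric field thus extend analytically across the horizon in ingoing coordinates. The horizon amplitude is $\xih\equiv\rh\beta(\rh)=W_{\rm h}/P_{\rm h}$, and the Ricci scalar there is $-2\xih/\rh^2$. By uniqueness, $\xih=0$ gives Schwarzschild with $S_\mu=0$.

\section{Flat infinity and Schwarzschild uniqueness}\label{sec:unique}
We first find couplings for which hair is impossible. Suppose that an asymptotically flat black hole has $\xih\ne0$. At infinity $r'\to1$, $ra\to0$, and $rs\to0$, so Eq.~(\ref{eq:constraint}) gives
\begin{equation}\label{eq:Wdecay}
  r^2W\to0.
\end{equation}
Near the horizon, $s$ and $W$ have the same sign and $|W|/s^2\to\infty$. By Eq.~(\ref{eq:s}), $s$ cannot return to zero while $W$ keeps this sign.

If $\Delta\le0$, the cubic term in Eq.~(\ref{eq:W}) cannot reduce $|W|$. Hence $sW>0$ everywhere and $(\ln|W|)'\ge-|c_6s|=o(1/r)$. Then $r^2|W|$ eventually increases, which contradicts Eq.~(\ref{eq:Wdecay}).

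Now let $\Delta>0$ and assume
\begin{equation}\label{eq:nohair}
  \bigl(|1-c_4|+\sqrt\Delta\bigr)^2\le\tfrac32\bigl(2-c_6-\sqrt\Delta\bigr),
\end{equation}
which implies $c_6<2$. Equations~(\ref{eq:constraint}), (\ref{eq:s}), and (\ref{eq:Theta}) can be rearranged as
\begin{align}
  (\Theta-s)^2&=(a-b)^2+3(P-W)+\tfrac32(2-c_6)s^2,\label{eq:square}\\
  (\Theta-s)'&=-\Theta(\Theta-s)+2P-3W.
\end{align}
At a zero of $\Theta-s$, the first relation gives $W\ge P>0$, and the second then gives a negative derivative. Since $\Theta-s$ is positive near infinity, it is positive throughout the exterior.

Consider $\psi\equiv|W|/s^2$. As long as $sW>0$,
\begin{equation}
  \psi'=2\psi(\Theta-c_4s)-\bigl(2\psi^2+\tfrac12\Delta\bigr)|s|.
\end{equation}
At a point where $\psi=\sqrt\Delta/2$, Eqs.~(\ref{eq:nohair}) and (\ref{eq:square}) give $\Theta-s>(|1-c_4|+\sqrt\Delta)|s|$. It follows that $\psi'=\sqrt\Delta\,(\Theta-c_4s-\sqrt\Delta|s|)>0$ there. Because $\psi$ starts from $+\infty$, it never falls to $\sqrt\Delta/2$. Equation~(\ref{eq:W}) then gives $(\ln|W|)'\ge-(|c_6|+\sqrt\Delta)|s|$. Thus $W$ never vanishes, and Eq.~(\ref{eq:Wdecay}) is again contradicted.

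\textit{If $\Delta\le0$, or if $\Delta>0$ and Eq.~(\ref{eq:nohair}) holds, every asymptotically flat black hole in this sector is Schwarzschild with $S_\mu=0$.}\footnote{A temporal component with $rS_t\to0$ does not change this conclusion. The off-diagonal equation is $S_t'=(2a-c_6s)S_t$, so a nonzero $r|S_t|$ would grow near flat infinity.} The theorem of Ref.~\cite{TianZhu} is the case $c_6=2c_4$. On that line, Eq.~(\ref{eq:nohair}) is a strict inequality exactly when $-2<c_4<1$. Each point of this segment therefore has a neighborhood in the coupling plane that is free of hair.

\section{Horizon trajectories and outer geometry}\label{sec:horizon}
We now turn to existence. We rescale the equations by the caloric field and record three properties of the resulting flow. We then apply them first on the line $c_6=2c_4$ and afterwards in the region $\Delta>0$.

\subsection{The rescaled flow}\label{sec:flow}
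From here on $c_6<0$ or $c_6>2$, and $\Delta\ge0$. Define
\begin{equation}
  m=-\frac4{c_6},\quad n=2+m,\quad k=\frac{2c_4-c_6}{c_6}.
\end{equation}
Then $n>0$ and $kn=2\Delta/c_6^2$, so $k\ge0$. Let $h=c_6s/2$ and $V=c_6W/2$. We study the solutions with $V_{\rm h}>0$, choose the unit of length so that $V_{\rm h}=1$, and label them by
\begin{equation}
  \eta\equiv\frac{P_{\rm h}}{V_{\rm h}}=\frac2{c_6\xih}.
\end{equation}
The value $\eta=0$, for which $P\equiv0$, is not a spherical black hole. It is nevertheless a regular solution of Eq.~(\ref{eq:system}), and we keep it for comparison.

Introduce
\begin{equation}
  (u,v,z)=\frac{(a,b,\Theta)}h,\quad (p,q)=\frac{(P,V)}{h^2},
\end{equation}
and let a dot denote differentiation with respect to $\tau=\int_0^\rho h\,\dx\rho$. Equations~(\ref{eq:constraint}) and (\ref{eq:system}) become the polynomial system
\begin{subequations}\label{eq:flow}
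\begin{align}
  \dot u&=-\tfrac12km-(q+k)u,\label{eq:u}\\
  \dot v&=p-\tfrac12km-(q+k)v,\label{eq:v}\\
  \dot q&=2q(z-1-q-k)-kn,\label{eq:q}
\end{align}
\end{subequations}
in which
\begin{equation}\label{eq:p}
  z=u+2v+m,\quad 2p=z^2-u^2-2v^2-m(1+q).
\end{equation}
They also give
\begin{equation}\label{eq:pdot}
  \dot p=2p(z-v-q-k).
\end{equation}
The spacetime is recovered from $\dot h/h=q+k-z$, $\dot\rho=1/h$, $\dot r/r=v$, and $\dot N/N=u$. For $\eta>0$, a compact piece of trajectory therefore describes a nonsingular shell of finite thickness. At the horizon, $u=1/(2\tau)+\Ocal(1)$, $q=1/\tau+\Ocal(1)$, and $v\to\eta$. The function $v$ is jointly continuous in $(\rho,\eta)$ up to $\rho=0$.

We follow a trajectory only until $q$ first vanishes. The shifted variables $\alpha=u+m/2$ and $w=v+m/2$ obey
\begin{equation}\label{eq:shifted}
\begin{split}
  \dot\alpha&=\tfrac12mq-(q+k)\alpha,\\
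  \dot w&=p+\tfrac12mq-(q+k)w.
\end{split}
\end{equation}

\textit{(P1) For $\eta>0$, we have $u,v>0$ if $m<0$, and $\alpha,w>0$ if $m>0$. For $\eta=0$ and $k>0$, $v$ lies strictly between $0$ and $-m/2$. Away from the horizon $u$ is bounded, and $q$ and $p$ are bounded as long as $v$ is.} The sign statements follow from the signs of the sources in Eqs.~(\ref{eq:u}), (\ref{eq:v}), and (\ref{eq:shifted}). Those for $u$ and $\alpha$ hold for $\eta=0$ as well. Moreover $\dot u\le0$ when $u\ge|m|/2$. If $v$ is bounded, so is $z$, and Eqs.~(\ref{eq:q}) and (\ref{eq:p}) bound $q$ and $p$. In particular, a trajectory can end at finite $\tau$ only if $q$ vanishes or $v$ is unbounded.

\textit{(P2) If $k>0$, $\eta>0$, and $q$ never vanishes, then $v$ exceeds $1$ somewhere.} Otherwise the trajectory would exist for all $\tau$, with $p$ and $q$ bounded at late times. But
\begin{equation}\label{eq:ratio}
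  \frac{\dx}{\dx\tau}\ln\frac pq=2(1-v)+\frac{kn}q
\end{equation}
would then have a positive lower bound, forcing $q\to0$. Equation~(\ref{eq:q}) would give $\dot q\to-kn$, which is incompatible with $q>0$.

The third property concerns the combination
\begin{equation}\label{eq:X}
  X\equiv2u+2v+m-1-q-\tfrac12k.
\end{equation}
In terms of $X$, Eq.~(\ref{eq:p}) reads $p-vq=v(1-v)+w(X+k/2)$, and Eq.~(\ref{eq:flow}) gives
\begin{subequations}\label{eq:Xflow}
\begin{align}
  \dot v&=v(1-v)+w(X-\tfrac12k),\label{eq:vX}\\
  \dot q&=q(X+2v+m-1-\tfrac32k-q)-kn,\label{eq:qX}\\
  \dot X&=2(p-vq)+k(1-\tfrac12k)-(2q+k)X\label{eq:X1}\\
   &=2v(1-v)+k\bigl[v+\tfrac12(n-k)\bigr]\nonumber\\
   &\quad-(2q+k-2w)X.\label{eq:X2}
\end{align}
\end{subequations}

\textit{(P3) At the horizon $X\to0$. If $0<\eta<1$ and $k<\min(n,1)$, then $X>0$ for as long as $v$ has not exceeded $1$.} The integrating factor of Eq.~(\ref{eq:X2}) vanishes as $\tau^2$ at the horizon, whereas $X=\Ocal(1/\tau)$. Integrating from $\tau=0$ therefore gives $X=\Ocal(\tau)$, with the sign of the source. Under the stated assumptions this sign is positive. The source in Eq.~(\ref{eq:X2}) is nonnegative for $0\le v\le1$, and that in Eq.~(\ref{eq:X1}) is nonnegative for $v\le0$. Hence $X$ cannot reach zero.

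\subsection{All black holes with conical infinity}\label{sec:cone}
Set $k=0$, so that $m=-2/c_4$. Reference~\cite{TianZhu} showed that conical infinity requires $c_4\xih>0$, together with $c_4<0$ or $c_4>2$. In our notation these conditions are $\eta>0$ and $m>-1$. We prove that they are sufficient. The equations are
\begin{gather}
  a'=-\Theta a,\quad b'=P-\Theta b,\quad h'=V-\Theta h,\nonumber\\
  P'=-2bP,\quad V'=-2hV,
\end{gather}
with $\Theta=a+2b+mh$. All five functions stay positive.

We first show that $\Theta>0$. This is clear for $m>0$. For $-1<m<0$, Eqs.~(\ref{eq:constraint}) and (\ref{eq:Theta}) give $\Theta'=|m|h^2-a^2-2b^2$. At a zero of $\Theta$ this equals $(a+2b)^2/|m|-a^2-2b^2>0$, so there is no first zero. Consequently $a$, $P$, and $V$ decrease, while $b'<P$ and $h'<V$. The solution exists for all $\rho>0$.

Next define a mean radius and a shape variable,
\begin{equation}
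  \bar r=P^{-1/n}V^{-m/(2n)},\quad y=\tfrac12\ln(V/P).
\end{equation}
They satisfy $\bar r'/\bar r=(2b+mh)/n$ and $y'=b-h$. Let $\dx\sigma=\dx\rho/\bar r$, $A=\bar ra$, and $B=\bar r'$. Then
\begin{equation}\label{eq:oscillator}
  y_{\sigma\sigma}+\Gamma y_\sigma+\frac{\dx U}{\dx y}=0,\quad A_\sigma=-\Gamma A,
\end{equation}
where
\begin{align}
  U&=\frac n4\bigl(e^{4y/n}-1\bigr)+\frac n{2m}\bigl(e^{-2my/n}-1\bigr),\\
  \Gamma&=A+(n-1)B=\frac{\bar r}n\bigl[a+(n-1)\Theta\bigr]>0.
\end{align}
The only critical point of $U$ is its minimum $U(0)=0$. The energy $E=y_\sigma^2/2+U$ is a form of B\"ohm's functional~\cite{Bohm} and obeys $E_\sigma=-\Gamma y_\sigma^2\le0$. The constraint~(\ref{eq:constraint}) becomes
\begin{equation}\label{eq:BE}
  B(A+\Gamma)=1+4mE/n^2.
\end{equation}
Equivalently, $\Gamma^2=A^2+(n-1)(1+4mE/n^2)$, which closes the system~(\ref{eq:oscillator}).

For $m>0$, $U$ diverges in both directions and confines the motion. For $m<0$ it has the finite limit $U(-\infty)=n^2/(4|m|)$, and we must show that $E$ falls below this value. By Eq.~(\ref{eq:BE}), it is enough that $B>0$ somewhere, that is, $w>0$ somewhere. Suppose instead that $v\le|m|/2<1/2$ always. By (P1), the trajectory exists for all $\tau$ and $p$ is bounded at late times. Equation~(\ref{eq:ratio}) then gives $q\to0$. On the other hand, Eq.~(\ref{eq:pdot}) and (P3) give
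\begin{equation}
  \dot p/p=X+1+m-q>1+m-q,
\end{equation}
so $p$ grows exponentially. This is a contradiction.

In both cases $(y,y_\sigma,A)$ eventually remains in a compact set on which the right-hand side of Eq.~(\ref{eq:BE}) has a positive lower bound. There $B$ and $\Gamma$ lie between positive constants, so $\bar r$ grows linearly with $\rho$ and $\sigma\to\infty$. LaSalle's invariance principle~\cite{LaSalle}, applied to $E+A^2$, gives $(y,y_\sigma,A)\to0$. Hence $r/\bar r\to1$, and $\bar rb$, $\bar rh$, and $B$ all tend to $(1+m)^{-1/2}$. By Eq.~(\ref{eq:x}), $(x_1,x_2,x_3)\to(1+m,0,-m/2)=F_2$.

\textit{For $c_6=2c_4$, a regular horizon has a nonsingular exterior with conical infinity if and only if $c_4\xih>0$ and either $c_4<0$ or $c_4>2$.} This covers the arbitrarily weak fields on which the phenomenology of Ref.~\cite{TianZhu} relies, as well as arbitrarily strong ones.

\subsection{Asymptotically flat black holes with hair}
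Now let $k>0$ and $-2<m\le1$, that is, $\Delta>0$ with $c_6>2$ or $c_6\le-4$. We first reduce the existence of hair to the choice of a suitable exit region in phase space. We then supply this region in two ranges of $m$ and compare the result with earlier work.

\subsubsection{Shooting from the horizon}\label{sec:shooting}
Suppose that a trajectory with $\eta>0$ has $v\to\infty$ at a finite time $\tau_\infty$, with $q$ positive and bounded near $\tau_\infty$. We show that it describes a hairy black hole with flat infinity. Equations~(\ref{eq:p}) and (\ref{eq:v}) give
\begin{equation}\nonumber
  p=v^2+2(u+m)v+\Ocal(1),\quad \dot v=v^2+\Ocal(v).
\end{equation}
Thus $\tau_\infty-\tau=\Ocal(1/v)$, and both $u$ and $\ln(v/r)$ have bounded derivatives. It follows that $r\to\infty$, $u=u_\infty+\Ocal(1/r)$, and $v=r/L+\Ocal(1)$ for some finite length $L>0$. Since $(x_1,x_2,x_3)=(p/v^2,2u/v,-m/2v)$, the end is asymptotically flat. After a rescaling of time,
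\begin{subequations}\label{eq:asymptotic}
\begin{align}
  e^\nu&=1-2M/r+\Ocal(r^{-2}),\\
  e^\lambda&=1+2(M-2Q)/r+\Ocal(r^{-2}),\\
  \beta&=Q/r^2+\Ocal(r^{-3}),
\end{align}
\end{subequations}
with
\begin{equation}\label{eq:MQ}
  M=u_\infty L,\quad Q=-\tfrac12mL\ne0.
\end{equation}
We call $Q$ the \textit{caloric charge}.

To find such a trajectory we use a connectedness argument of Wa\.zewski type~\cite{Wazewski}. Consider a closed region
\begin{equation}
  \Dcal=\{v\ge v_0,\ q\ge q_*(v)\},
\end{equation}
where $0<v_0<1$, $v_0\ge-m/2$, and $q_*$ is smooth, positive, and bounded. We require three conditions. The last two refer to horizon trajectories with $0<\eta<v_0$.
\begin{enumerate}
  \item[(D1)] $v_0(1-v_0)>\frac12k(v_0+m/2)$.
  \item[(D2)] A trajectory that meets $\Dcal$ enters its interior immediately after the first contact.
  \item[(D3)] A trajectory that meets neither $\Dcal$ nor $q=0$ has $v\to\infty$ at finite $\tau$.
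\end{enumerate}
Let $\Acal_0$ be the set of $\eta\in[0,v_0)$ whose trajectories reach $q=0$ without meeting $\Dcal$. Let $\Acal_1$ be the set of those that enter the interior of $\Dcal$ before $q$ vanishes. The two sets are disjoint, and both are relatively open by continuous dependence. For $\Acal_0$ this uses the transversality $\dot q=-kn$ at $q=0$, and the fact that $v<v_0$ near the horizon, locally uniformly in $\eta$.

The set $\Acal_1$ is not empty. On the trajectory with $\eta=v_0$, Eq.~(\ref{eq:vX}), (P3), and (D1) give $\dot v>0$ near the horizon, where $q$ is large. This trajectory lies in the interior of $\Dcal$ at small $\tau$, so all slightly smaller $\eta$ belong to $\Acal_1$.

The set $\Acal_0$ contains $\eta=0$. By (P1), this trajectory has $v$ strictly between $0$ and $-m/2$, so it avoids $\Dcal$. Suppose that $q$ remains positive for all $\tau$. Since $p=0$, we have $\dot u-\dot v=-(q+k)(u-v)$, and hence $u-v\to0$. Writing $z=(u-v)+3v+m$ gives
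\begin{equation}
  \limsup_{\tau\to\infty}z\le\max(m,-m/2)\le1.
\end{equation}
Equation~(\ref{eq:q}) then gives $\dot q\le-kn$ at late times, a contradiction.

An interval is not the union of two disjoint nonempty open sets. Some $\eta\in(0,v_0)$ therefore belongs to neither. By (D2), its trajectory meets neither $\Dcal$ nor $q=0$. By (D3), it has $v\to\infty$ at finite $\tau$, with $0<q<q_*$ near the end. This is the required black hole, and it remains only to construct $\Dcal$.

\subsubsection{An explicit range of couplings}\label{sec:explicit}
Let $-1<m\le1$ and $0<\Delta\le(c_6-4)^2/16$. The upper bound is equivalent to $kn\le(1+m)^2/8$. Choose
\begin{equation}
  v_0=1-k,\quad q_*=\sqrt{kn}.
\end{equation}
Because $(1+m)/n\le2/3$, we have
\begin{equation}\label{eq:small}
  k\le\frac{1+m}{12}\le\frac16,\quad q_*\le\frac{1+m}{\sqrt8}.
\end{equation}
In particular, $q_*+k<(1+m)/2\le\min(1,1+m)$. Also $v_0\ge5/6>|m|/2$, which gives (D1) and makes $w$ positive for $v\ge v_0$.

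Follow a trajectory with $0<\eta<v_0$ up to its first contact with $\Dcal$, if there is one. At any point with $v\ge1$ we then have $q\le q_*$. Property (P1) gives $2u+m>\min(0,m)$, so at such a point
\begin{align}
  X-\tfrac12k&>2(v-1)+\min(1,1+m)-q_*-k\nonumber\\
  &>2(v-1).\label{eq:Xbound}
\end{align}
Equation~(\ref{eq:vX}) then yields
\begin{equation}\label{eq:blowup}
  \dot v>(v-1)(v+m)\ge0.
\end{equation}
Once $v$ reaches $1$, it therefore keeps increasing. Unless the trajectory meets $\Dcal$ or $q=0$, it diverges at finite $\tau$. Together with (P2), this proves (D3).

Property (P3) and Eq.~(\ref{eq:Xbound}) show that $X>0$ at the first contact with $\Dcal$. If the contact has $v=v_0$, Eq.~(\ref{eq:vX}) and (D1) give $\dot v>0$. If it has $q=q_*$, Eqs.~(\ref{eq:qX}) and (\ref{eq:small}) give
\begin{align}
  \dot q/q_*&>1+m-\tfrac72k-2q_*\nonumber\\
  &\ge(1+m)\Bigl(\frac{17}{24}-\frac1{\sqrt2}\Bigr)>0,
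\end{align}
since $2\cdot17^2>24^2$. Both inequalities hold at a corner. This proves (D2).

\subsubsection{The range $2<c_6\le4$}\label{sec:remaining}
For $-2<m\le-1$ a different region is needed. Let $\omega=\sqrt{-mn}/2$, and note that $n\le2\omega$. In the shifted variables,
\begin{subequations}
\begin{align}
  \dot w&=w^2+2\alpha w+\omega^2-(q+k)w,\label{eq:w}\\
  \dot q&=2q(\alpha+2w-\tfrac12n-q-k)-kn.\label{eq:qw}
\end{align}
\end{subequations}
The plane $w=0$ is always crossed with $\dot w=\omega^2>0$.

We claim that there is an $\epsilon>0$ with the following property: if $k\le\epsilon$ and a horizon trajectory reaches $w=0$ with $q\le\epsilon$, then $\alpha>\omega/2$ at that point. If not, there is a sequence of such crossings with $k\to0$, $q\to0$, and $\alpha\to\alpha_0\in[m/2,\omega/2]$. The limiting solution of Eq.~(\ref{eq:flow}) has $q\equiv0$ and $\alpha\equiv\alpha_0$. For $w\le0$ it satisfies
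\begin{equation}\nonumber
  \dot w\ge w^2+\omega w+\omega^2\ge\tfrac34\omega^2,
\end{equation}
so it reaches $v=-1$ after a finite backward time. By continuous dependence, late members of the sequence also have $v<0$ at an earlier time. This contradicts (P1) and proves the claim.

Decrease $\epsilon$ until $2\epsilon\le\omega$ and $(\omega+|m|)e^{-2\pi\epsilon/\omega}>|m|$. Take $0<k<\epsilon e^{-5\pi}/2$ and
\begin{equation}
  v_0=-m/2,\quad q_*=\epsilon\exp[-10\arctan(w/\omega)].
\end{equation}
Then (D1) holds, and $2k<q_*\le\epsilon$ for $w\ge0$.

A trajectory that reaches $w=0$ with $q>\epsilon$ enters the interior of $\Dcal$ at once. Consider one that arrives with $q\le\epsilon$, and follow it while $q\le q_*$. As long as $\alpha\ge0$, Eq.~(\ref{eq:w}) gives
\begin{equation}\label{eq:wgrowth}
  \dot w\ge w^2-\omega w+\omega^2\ge\tfrac12(w^2+\omega^2).
\end{equation}
The time elapsed since the crossing is thus at most $\pi/\omega$. During this time $\dot u\ge-2\epsilon u$, and at the crossing $2u>\omega+|m|$. Our choice of $\epsilon$ keeps $2u>|m|$, so $\alpha$ does remain positive. Equation~(\ref{eq:wgrowth}) and (P2) now give (D3). At a contact with $q=q_*$, Eqs.~(\ref{eq:qw}) and (\ref{eq:wgrowth}) give
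\begin{align}
  \frac{\dx}{\dx\tau}(q-q_*)&\ge q_*(5\omega-n-4\epsilon)-kn\nonumber\\
  &\ge\omega(q_*-2k)>0,
\end{align}
which proves (D2).

Equation~(\ref{eq:field}) contains no length scale, so each solution can be rescaled to any horizon radius. We have obtained the main result. \textit{Let $c_6>2$ or $c_6\le-4$. There is a $\Delta_0(c_6)>0$ such that, for $0<\Delta\le\Delta_0$ and every $\rh>0$, GCT has a black hole with a regular horizon of radius $\rh$, a nonsingular exterior, and the flat asymptotics~(\ref{eq:asymptotic}) with $Q\ne0$. For $c_6>4$ or $c_6\le-4$, one may take $\Delta_0=(c_6-4)^2/16$.}

For example, hair exists for $c_6=8$ with $4<c_4\le49/12$, and for $c_6=-4$ with $-7/3\le c_4<-2$. The caloric field has no zero outside the horizon, and $c_6\xih>2$. For $c_6>2$, (P1) shows that $r$ and $N$ increase outward, and $\dot u\ge-(q+k)u$ gives $M>0$. For $c_6\le-4$, the exterior is regular in proper distance, but we do not claim that $r$ is monotonic.

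\subsubsection{Comparison with earlier results}
On the line $c_6=2c_4$, Eq.~(\ref{eq:ricci}) is a generalized Ricci soliton equation in the sense of Ref.~\cite{NR}. For a radial field it is the steady $m$-quasi-Einstein equation~\cite{CSW}, and Eq.~(\ref{eq:W}) expresses the first integral of Kim and Kim~\cite{KimKim}. For $m>0$, complete Riemannian solutions on $\mathbb R^2\times S^2$ are included in the work of Wink~\cite{Wink}. For integer $m\ge2$ they correspond to the Ricci-flat warped products of Buzano, Dancer, Gallaugher, and Wang~\cite{BDGW}, who also proved conical asymptotics. The case $c_4<0$ of Sec.~\ref{sec:cone} is the Lorentzian counterpart of those results. The case $c_4>2$, which contains the main example of Ref.~\cite{TianZhu}, has $-1<m<0$ and lies outside them. There the constraint is indefinite and the potential is not confining, which is why separate arguments for $\Theta>0$ and $B>0$ were needed.

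At the single point $c_4=c_6=0$, static hair is excluded without spherical symmetry by the maximum principle of Figueras, Lucietti, and Wiseman~\cite{FLW}. Section~\ref{sec:unique} instead develops the growth argument of Ref.~\cite{TianZhu}. The hairy solutions have $\delta\ne0$ and are not quasi-Einstein. They evade the growth argument because the cubic term in Eq.~(\ref{eq:W}) drives $W$ to zero exactly at infinity. We know of no earlier asymptotically flat non-Schwarzschild black hole in GCT.

\section{Caloric charge and light deflection}\label{sec:charge}
In Eq.~(\ref{eq:asymptotic}), $M$ is the mass measured by distant Keplerian orbits. When $M\ne0$, the post-Newtonian parameter $\gamma$~\cite{Will} of the black hole is
\begin{equation}\label{eq:gamma}
  \gamma=1-\frac{2Q}M=1+\frac m{u_\infty}.
\end{equation}
One might expect $\gamma\to1$ as the couplings approach the line on which hair is forbidden. We show that this is not so. Fix $|c_6|>4$, so that $|m|<1$, and take any sequence of solutions from Sec.~\ref{sec:explicit} with $k\to0$.

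First, $\eta\to0$ along the sequence. Otherwise a subsequence tends to some $\eta>0$, whose $k=0$ trajectory converges to $F_2$ by Sec.~\ref{sec:cone}. This point is $(v,X,q)=(1,0,1+m)$. The linearization of Eq.~(\ref{eq:Xflow}) there has the eigenvalue $-(1+m)$ and a pair with sum $-(1+m)$ and product $2(1+m)$. It is a hyperbolic sink, and so has a bounded neighborhood that remains trapping for small $k$. Late members of the subsequence would enter this neighborhood, contradicting $v\to\infty$.

The trajectory with $k=\eta=0$ has $v=X=0$. Hence $2u=1-m+q$ and $\dot q=-q(1-m+q)$, so it tends to $(u,v,q)=(u_0,0,0)$ with $u_0=(1-m)/2$. By continuous dependence, we can choose a point on each member of the sequence so that these points converge to $(u_0,0,0)$. There $z=(1+m)/2<1$.

Fix $z_1$ with $(1+m)/2<z_1<1$. From the chosen point until $z$ first equals $z_1$, Eq.~(\ref{eq:q}) gives
\begin{equation}
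  \dot q\le-2(1-z_1)q-kn.
\end{equation}
Since $q$ stays positive and its initial value tends to zero, both $q$ and $\int(q+k)\dx\tau$ tend to zero on this segment. By Eq.~(\ref{eq:u}), so does the change in $u$. The endpoints of the segments thus converge to $(u_0,v_1,0)$, where $2v_1=z_1-(1+m)/2>0$.

The $k=0$ solution through this point has $u=u_0$, $q=0$, and $\dot v=v(v+1+m)$. It reaches $v=2$ in finite time, so along the sequence $u\to u_0$ at $v=2$ as well. After that, Eq.~(\ref{eq:blowup}) bounds the remaining time uniformly, while $q<\sqrt{kn}\to0$. Therefore $u_\infty\to u_0$. \textit{For fixed $|c_6|>4$ and $\Delta\to0^+$, the black holes of Sec.~\ref{sec:explicit} eventually have $M>0$ and satisfy}
\begin{equation}\label{eq:limit}
  |\xih|\to\infty,\quad \frac QM\to\frac4{c_6+4},\quad \gamma\to\frac{c_6-4}{c_6+4}.
\end{equation}

This explains how the solutions disappear on the line $c_6=2c_4$. Their hair stays finite, while the horizon curvature diverges in units of the horizon radius. The leading deflection of light, relative to a Schwarzschild black hole with the same $M$, is $(1+\gamma)/2\to c_6/(c_6+4)$. Near $(c_4,c_6)=(4,8)$, for instance, it approaches two thirds of the general-relativistic value. A comparison of the lensing mass and the orbital mass of one black hole would thus distinguish the two branches. Solar System bounds on $\gamma$ do not apply directly, because $Q/M$ belongs to the particular solution and Schwarzschild remains a solution for all couplings.

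\section{Conclusions and outlook}\label{sec:end}
Schwarzschild is not the only asymptotically flat black hole of GCT. Solutions with caloric charge exist for $c_6>2$ or $c_6\le-4$ whenever $\Delta$ is positive and small enough, and we gave an explicit bound outside the interval $2<c_6\le4$. They are absent for $\Delta\le0$ and in the region~(\ref{eq:nohair}). The two results meet exactly along the line studied by Tian and Zhu. \textit{A point with $c_6=2c_4$ has a neighborhood in the coupling plane on which Schwarzschild uniqueness holds if and only if $-2<c_4<1$.} Every other point of the line is a limit of couplings with hair. On the line itself, the black holes with conical infinity are now completely classified by their horizon data.

The classification of the full coupling plane is not complete. We have not located the outer boundary of the hairy region within $\Delta>0$, and the shooting argument does not count the solutions at given couplings. Nor have we studied time-dependent perturbations. For the couplings found here, a hairy black hole and a Schwarzschild black hole of equal horizon area obey the same boundary conditions at infinity. A stability analysis and a study of gravitational collapse are needed to decide which of them can form.

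\end{document}
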